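\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\ext}{\mathsf{ext}}

\begin{document}
\title{Hitting Cycles with Modularity Constraints:\\ Parity Is the Only Obstacle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two basic cycle transversal problems behave very differently. Hitting all even cycles of a graph admits a constant-factor approximation, while hitting all odd cycles does not. The general methods for such problems require that the cycles can be uncrossed in a planar graph, or that solutions leave a graph of bounded treewidth. Neither holds for most families of cycles of length $\ell$ modulo $m$.

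We determine, for all $\ell$ and $m$, whether the minimum number of nodes hitting these cycles can be approximated within a constant factor. If $m/\gcd(\ell,m)$ is odd, we give such an approximation on \emph{all} graphs. If it is even, the problem is at least as hard as \textsc{Odd Cycle Transversal}. In that case we give a constant-factor approximation on planar and $H$-minor-free graphs, and a polylogarithmic one in general. The dichotomy extends to cycles that have prescribed values in a finite abelian group and visit prescribed sets.
\end{abstract}

\section{Introduction}

A cycle transversal problem asks for a smallest set of nodes meeting every cycle of a specified kind. For the family of all cycles this is \textsc{Feedback Vertex Set} (FVS), which has a $2$-approximation~\cite{BBF,BG}. For the cycles through a given node set it is \textsc{Subset FVS}, which has an $8$-approximation~\cite{ENZ}.

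Constraints on the length lead to two different behaviours. \textsc{Even Cycle Transversal} (ECT) has a constant-factor approximation~\cite{FJP,MRRS}. \textsc{Odd Cycle Transversal} (OCT) has an $O(\sqrt{\log n})$-approximation~\cite{ACMM}, but is at least as hard as \textsc{Min UnCut}. For the latter, every constant factor is hard under the Unique Games Conjecture~\cite{KKMO}, and $\mathsf{NP}$-hard by a recent preprint~\cite{OAI}.

In planar graphs, Goemans and Williamson~\cite{GW} gave a constant-factor approximation for every \emph{uncrossable} family of cycles, which includes OCT; see also~\cite{BY}. G\"oke, Koenemann, Mnich and Sun~\cite{GKMS} asked how to go beyond uncrossable families. They treated ECT, for which they obtained the factor $47/7$ in node-weighted planar graphs.

A second line of work concerns problems whose solutions leave a graph of bounded treewidth~\cite{FLMS,GLLMW,Wlo}. By a theorem of Thomassen~\cite{Tho}, this includes the cycles of length $0$ modulo $m$. It includes no other residue: a grid whose edges are replaced by paths of length $m$ has large treewidth, and all its cycle lengths are divisible by $m$.

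The combinatorics of the other residues is by now well understood. Gollin et al.\ proved a half-integral Erd\H{o}s--P\'osa theorem for all of them~\cite{GHKKO}, and characterized those with an integral one~\cite{GHKOY}. Liu and Yoo~\cite{LY} showed how to find one such cycle in polynomial time. These results give no constant approximation ratio, and we are not aware of one even for the cycles of length $1$ modulo $3$. This paper answers the question of which modularity constraints admit one.

\subsection{Our results}

\begin{theorem}\label{thm:mod}
Fix integers $\ell\ge0$ and $m\ge1$, and consider the problem of hitting all cycles of length $\ell$ modulo $m$ with the fewest nodes. If $m/\gcd(\ell,m)$ is odd, it has a polynomial-time constant-factor approximation on all graphs. Otherwise it is at least as hard to approximate as OCT. In both cases it has a polynomial-time constant-factor approximation on $H$-minor-free graphs, for every fixed $H$.
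\end{theorem}

We prove a more general statement. A \emph{constraint} consists of a finite abelian group $\Gamma$, a nonempty set $A\subseteq\Gamma$, and positive integers $d_1,\dots,d_q$, where $q\geq0$. An instance is a simple undirected $n$-node graph $G$ with labels $\gamma\colon E(G)\to\Gamma$ and edge sets $E_1,\dots,E_q$. The \emph{value} of a path or cycle under a labelling is the sum of the labels of its edges. A cycle $C$ is a \emph{target cycle} if
\[
\gamma(C)\in A\qquad\text{and}\qquad |E(C)\cap E_i|\ge d_i\quad(i=1,\dots,q).
\]
A \emph{transversal} is a node set meeting all target cycles, and $\opt$ is the minimum size of one. The constraint has a \emph{parity obstacle} if, for some $a\in A$, the subgroup $\langle 2a\rangle$ is disjoint from $A$.

\begin{theorem}\label{thm:main}
For every fixed constraint, the minimum transversal problem satisfies the following.
\begin{enumerate}
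\item[(a)] Without a parity obstacle, it has a polynomial-time $O(1)$-approximation on all graphs.
\item[(b)] With a parity obstacle, OCT reduces to it with no loss in the approximation ratio.
\item[(c)] In either case, it has a polynomial-time $O(1)$-approximation on $H$-minor-free graphs, and a polynomial-time $(\log n)^{2+o(1)}$-approximation on all graphs.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:mod} corresponds to $\Gamma=\mathbb Z_m$, $A=\{\ell\}$ and $\gamma\equiv1$. Indeed, $\ell\in\langle2\ell\rangle$ exactly when the order $m/\gcd(\ell,m)$ of $\ell$ is odd, and our reduction works with $\gamma\equiv1$.

Part~(a) also covers the even cycles through a given node set, and the cycles through each of a fixed number of node sets. Part~(c) covers the odd cycles through a given node set. The absence of a parity obstacle is one of the conditions that Gollin et al.~\cite{GHKOY} show to be necessary for the Erd\H{o}s--P\'osa property. Their other condition plays no role here. For instance, cycles of length $1$ modulo $105$ lack that property, yet (a) applies to them.

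Unlike the algorithm of G\"oke et al., ours is for unit node weights; the weighted case remains open. Our constants depend on the constraint, and they are large.

\subsection{Our approach}

Following Gupta et al.~\cite{GLLMW}, we repeatedly shrink a transversal $R$. They use that $G-X^*$ has bounded treewidth for an optimal solution $X^*$. Few nodes then split $R$ into groups of bounded size, and a linear program finds such nodes. For us this fails, since most of $R$ may lie in a highly connected part of $G-X^*$.

We show that such a part has an algebraic reason for containing no target cycle. Call a node \emph{solid} if no two other nodes cut it off from almost all of $R$. After a few deletions, all paths between solid nodes of the part have value zero in a suitable quotient group, up to shifts by elements of order two. Hence, if $R$ cannot be split cheaply, a set much smaller than $R$ hits all connected subgraphs that violate this description.

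The main task is to turn such a set, which we do not know, into a smaller transversal. The difficulty is that solidity depends on which nodes are deleted. Our key tool, Lemma~\ref{lem:cert}, resolves this: given a fractional solution, one can delete proportionally few nodes so that every node that stays solid has a short certificate of solidity. The only step that can cost a superconstant factor is choosing the shifts. Without a parity obstacle there are no shifts to choose.

\section{Approximation algorithm for constrained cycle transversals}

Fix a constraint. Hidden constants may depend on it. We assume $q\ge1$, as we can always add the vacuous condition $E_1=E(G)$, $d_1=1$.

Given node lengths $x\ge0$, the \emph{length} $x(F)$ of a subgraph $F$ is the sum of $x$ over its nodes. In particular, distances include both ends. We write $V=V(G)$. A \emph{fan} from a node $v$ to a set $U\not\ni v$ consists of three paths, its \emph{legs}, from $v$ to distinct nodes of $U$, which share only $v$ and have no inner node in $U$. By Menger's theorem, a fan exists unless at most two nodes other than $v$ meet all paths from $v$ to $U$.

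We find paths and cycles with the following result.

\begin{proposition}[Liu and Yoo~\cite{LY}]\label{prop:find}
Fix $\Gamma$ and integers $d'_1,\dots,d'_q\ge0$. Given an instance, two nodes $u,v$ and $A'\subseteq\Gamma$, one can find in polynomial time a $u$-$v$ path with $\gamma$-value in $A'$ and at least $d'_i$ edges of each $E_i$, if one exists.
\end{proposition}

By trying each edge as the closing edge, we can thus find a target cycle in any subgraph that has one.

\subsection{Types and low-diameter decompositions}

A \emph{type} is one of the following edge labellings $\varphi$, with values in an abelian group $\Gamma_\varphi$.
\begin{itemize}
\item For each inclusion-maximal subgroup $\Lambda\le\Gamma$ disjoint from $A$, the labelling $\gamma$ modulo $\Lambda$, with $\Gamma_\varphi=\Gamma/\Lambda$.
\item For each $i$, the indicator function of $E_i$, with $\Gamma_\varphi=\mathbb Z$.
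\end{itemize}
The set $\Phi$ of types is nonempty and has constant size. Every target cycle $C$ satisfies $\varphi(C)\neq0$ for all $\varphi\in\Phi$.

\begin{lemma}\label{lem:inv}
If there is no parity obstacle, then no $\Gamma_\varphi$ has an element of order two.
\end{lemma}
\begin{proof}
Suppose $g\notin\Lambda$ and $2g\in\Lambda$. By maximality, the subgroup $\Lambda\cup(g+\Lambda)$ contains some $a\in A$. Then $\langle2a\rangle\subseteq\Lambda$ is disjoint from $A$.
\end{proof}

When there is a parity obstacle, we need one more tool. A subgraph-closed class is \emph{$\beta$-decomposable} if the following can be done in polynomial time. Given a graph $G$ of the class, lengths $x$ and $\delta>0$, find a set $L$ with $|L|\le\beta x(V)/\delta$ such that any two nodes in one component of $G-L$ have distance at most $\delta$ in $G$.

It is standard that all graphs are $O(\log n)$-decomposable and that $H$-minor-free graphs are $O(1)$-decomposable. To see this, give the edge $uv$ length $(x_u+x_v)/2$. Take a random partition into sets of diameter at most $\delta/2$ that cuts each ball of radius $\rho$ with probability $O(\beta\rho/\delta)$; see~\cite{CKR} and~\cite{KPR,FT}. Delete $v$ if $x_v>\delta/2$ or if its ball of radius $x_v$ is cut. This deletes the longer end of every edge between two sets. The two constructions are derandomized by conditional expectations and by trying all shifts, respectively.

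From now on, $\beta=1$ if there is no parity obstacle. Otherwise we assume that $G$ comes from a $\beta$-decomposable class, with $\beta\ge1$.

\subsection{Solid nodes and tame subgraphs}

Let $R$ be the current transversal, and call its nodes \emph{terminals}. Let $k$ be a positive integer, to be chosen later.

\begin{definition}
A node $v$ of a subgraph $F$ is \emph{$\kappa$-solid in $F$} if, for every set $Y\not\ni v$ of at most two nodes, the component of $F-Y$ containing $v$ has at least $\kappa$ terminals.
\end{definition}

Solidity can be tested in polynomial time, and it is preserved when $F$ is enlarged.

\begin{lemma}\label{lem:two}
Let $S$ be the set of $\kappa$-solid nodes of $F$. Every component of $F-S$ has at most two neighbours in $S$.
\end{lemma}
\begin{proof}
Otherwise some node $v$ of the component has a fan to $S$. Any set $Y\not\ni v$ of at most two nodes misses a leg, so $v$ shares its component of $F-Y$ with a $\kappa$-solid node. Hence $v\in S$, a contradiction.
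\end{proof}

\begin{definition}
A set $U\subseteq V(F)$ is \emph{$\varphi$-balanced in $F$} if there is a map $\sigma\colon U\to\Gamma_\varphi$ with $2\sigma=0$ such that every path $P$ of $F$ between distinct $u,v\in U$ has $\varphi(P)=\sigma(u)+\sigma(v)$. The subgraph $F$ is \emph{tame} if its set of $k$-solid nodes is $\varphi$-balanced in $F$ for some type $\varphi$. An \emph{obstruction} is a connected subgraph that is not tame.
\end{definition}

Subgraphs of tame graphs are tame, and so are graphs without terminals.

A \emph{separation} of $F$ is a pair $(V_1,V_2)$ with $F=F[V_1]\cup F[V_2]$, and its \emph{order} is $|V_1\cap V_2|$. We call $F$ \emph{$(s,\kappa)$-unbreakable} if, for every separation of order at most $s$, one of $V_1\setminus V_2$ and $V_2\setminus V_1$ has fewer than $\kappa$ terminals. We prove the following in Section~\ref{sec:structure}.

\begin{theorem}\label{thm:structure}
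There is an integer $s\ge2$, depending only on the constraint and not on $k$, with the following property. If $F$ is $(s,k)$-unbreakable, has at least $3(k+s)$ terminals and has no target cycle, then $F-Z$ is tame for some set $Z$ of at most $s$ nodes.
\end{theorem}

We fix this $s$. Two simple facts about unbreakable graphs complete our preparations.

\begin{lemma}\label{lem:split}
For every $F$ and $\kappa\geq1$ there are $p\ge1$, a set $Z_0$ of at most $sp$ nodes, and a partition of $F-Z_0$ into $p$ pairwise nonadjacent $(s,\kappa)$-unbreakable induced subgraphs, called \emph{parts}. If $p\ge2$, each part has at least $\kappa$ terminals.
\end{lemma}
\begin{proof}
Start with the single part $F$. While some part has a separation $(V_1,V_2)$ violating unbreakability, move $V_1\cap V_2$ to $Z_0$ and replace the part by its two sides.
\end{proof}

\begin{lemma}\label{lem:exists}
An $(s,\kappa)$-unbreakable graph with at least $3(\kappa+s)$ terminals has a $\kappa$-solid node.
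\end{lemma}
\begin{proof}
Call a connected node set \emph{light} if it has at most two neighbours and fewer than $\kappa$ terminals. If no node is $\kappa$-solid, every node lies in a light set. Let $D$ be a maximal light set. Suppose it has a neighbour $y$, and let $D'\ni y$ be light.

If $D$ contains a neighbour of $D'$, then $D\cup D'$ has at most $1+1$ neighbours. If not, then $D\subseteq D'$, because $D\cup\{y\}$ is connected. In both cases $D\cup D'$ is connected, has at most two neighbours, and has fewer than $2\kappa$ terminals. At least $\kappa$ terminals lie outside this set and its neighbourhood, so it is light by unbreakability. This contradicts the maximality of $D$.

Thus every component has fewer than $\kappa$ terminals. The components can then be divided into two groups with at least $\kappa$ terminals each, contradicting unbreakability.
\end{proof}

\subsection{Two ways of shrinking a transversal}

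For $X\subseteq V$, let $\ext(X)$ consist of $X$ and all terminals in those components of $G-X$ that contain a target cycle. Since $R$ is a transversal, so is $\ext(X)$. We use two procedures for choosing $X$. The first splits many terminals into small groups whenever this is possible.

\begin{theorem}\label{thm:sep}
Let $K\geq1$ be an integer and $\lambda=8(2+\ln4K)$. For $Z\subseteq V$, let $t(Z)$ be the number of terminals that lie in components of $G-Z$ with at most $K$ terminals. In polynomial time one can find a set $X_1$ such that
\[
|\ext(X_1)|\le|R|-t(Z)+\lambda|Z|+2K\,\opt\qquad\text{for all }Z\subseteq V.
\]
\end{theorem}

The second separates the target cycles from the solid nodes whenever the obstructions have a small hitting set.

\begin{theorem}\label{thm:clean}
There is a constant $c_0\ge1$, depending only on the constraint, such that in time polynomial in $n$ and $k$ one can find a set $X_2$ with the following properties.
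\begin{enumerate}
\item[(i)] No component of $G-X_2$ contains both a target cycle and a $3k$-solid node of $G-X_2$.
\item[(ii)] If $z\ge1$ and some set of at most $z$ nodes meets all obstructions, then $|X_2|\le c_0\beta k^5z+2\,\opt$.
\end{enumerate}
\end{theorem}

The proofs are in Sections~\ref{sec:sep} to~\ref{sec:clean}.

\subsection{The algorithm in detail}

Let $k$ be the least positive integer such that
\begin{equation}\label{eq:par}
k\ge2s\lambda,\qquad\text{where}\quad K=\lceil500c_0\beta k^7\rceil\quad\text{and}\quad\lambda=8(2+\ln4K).
\end{equation}
Then $k=O(\log2\beta)$ and $K=O(\beta\log^72\beta)$. The algorithm is as follows.
\begin{enumerate}
\item If $G$ has no target cycle, return $\emptyset$. Otherwise set $R\leftarrow V$.
\item With terminal set $R$, compute $X_1$ by Theorem~\ref{thm:sep} and $X_2$ by Theorem~\ref{thm:clean}.
\item If $|\ext(X_j)|<|R|$ for some $j\in\{1,2\}$, set $R\leftarrow\ext(X_j)$ and go to step 2.
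\item Return $R$.
\end{enumerate}
The set $R$ is always a transversal, and there are at most $n$ iterations.

\subsection{Analysis of approximation ratio}

We show that the output satisfies $|R|\le K^2\opt$. Since $K^2=O(\beta^2\log^{14}2\beta)$, this proves parts (a) and (c) of Theorem~\ref{thm:main}.

Suppose that $|R|>K^2\opt$ in the last iteration. Put $\mu=|R|/K$, so that $\mu>K\,\opt\ge1$. Since $\ext(X_1)$ is not smaller than $R$, Theorem~\ref{thm:sep} gives
\begin{equation}\label{eq:stuck}
t(Z)\le\lambda|Z|+2\mu\qquad\text{for all }Z\subseteq V.
\end{equation}

\begin{claim}\label{cl:parts}
Let $F$ be a union of components of $G-X$, and let $\kappa\ge k$. Then Lemma~\ref{lem:split} divides $F$ into $p\le|X|+3\mu$ parts.
\end{claim}
\begin{proof}
We may assume $p\ge2$. At most $\mu$ parts have more than $K$ terminals. Each other part contributes at least $k$ to $t(X\cup Z_0)$. By \eqref{eq:stuck} and \eqref{eq:par},
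\[
k(p-\mu)\le\lambda(|X|+sp)+2\mu\le\tfrac k2(|X|+p)+2\mu .
\]
The claim follows, as $k\ge4$.
\end{proof}

Let $X^*$ be an optimal transversal. Apply Claim~\ref{cl:parts} to $G-X^*$ with $\kappa=k$, obtaining $p\le4\mu$ parts. From each part with fewer than $3(k+s)$ terminals, delete all terminals. From each other part, delete the set given by Theorem~\ref{thm:structure}. Every part is now tame. So the deleted nodes, together with $X^*$ and $Z_0$, meet all obstructions. As $s\le k$, their total number is at most
\[
\opt+sp+3(k+s)p\le29k\mu .
\]
Theorem~\ref{thm:clean}(ii) yields $|X_2|\le29c_0\beta k^6\mu+2\mu$.

Now let $F$ be the union of the components of $G-X_2$ that contain a target cycle. Apply Claim~\ref{cl:parts} to $F$ with $\kappa=3k$. By Theorem~\ref{thm:clean}(i), no part has a $3k$-solid node. By Lemma~\ref{lem:exists}, each part therefore has fewer than $3(3k+s)\le12k$ terminals. Hence
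\[
|\ext(X_2)|\le|X_2|+12k(|X_2|+3\mu)\le13k\cdot34c_0\beta k^6\mu<K\mu=|R| .
\]
So the algorithm would not have stopped, a contradiction. It remains to prove Theorems~\ref{thm:structure}, \ref{thm:sep} and~\ref{thm:clean}.

\subsection{Obtaining a fine separator}\label{sec:sep}

We prove Theorem~\ref{thm:sep} with a prize-collecting variant of the separator LP of Lee~\cite{Lee}, rounded by the random-order method of C\u{a}linescu, Karloff and Rabani~\cite{CKR}.

Let $d(u,v)$ denote distance under $x$. Maximize $y(R)-\lambda x(V)$ over $x\ge0$ and $y\in[0,1]^R$, subject to
\begin{equation}\label{eq:spread}
\sum_{u'\in R}\max\{0,\,y_u-d(u,u')\}\le Ky_u\qquad\text{for all }u\in R.
\end{equation}
With auxiliary variables for the distances and the summands, this is a linear program of polynomial size. For any $Z$, the indicator vectors of $Z$ and of the terminals counted by $t(Z)$ are feasible. So an optimal solution $(x,y)$ has value at least $t(Z)-\lambda|Z|$.

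For $u\in R$ and $v\in V$, put $a_u(v)=y_u-4(d(u,v)-x_v)$. Choose $\theta\in(0,1)$ uniformly and let
\[
B_u=\{v:\theta\le a_u(v)-4x_v\},\qquad B_u^+=\{v:\theta\le a_u(v)\}.
\]
The set $B_u^+$ contains $B_u$ and all its neighbours, and it contains $u$ if $y_u\ge\theta$. Nodes of $B_u$ are within distance $y_u/4$ of $u$, so $B_u$ has at most $2K$ terminals by~\eqref{eq:spread}.

Order $R$ uniformly at random. A node $v$ is \emph{claimed} by the first $u$ with $v\in B_u^+$, if there is one. It is put into $X_1$ if $v\notin B_u$ for this $u$. If a node outside $X_1$ is claimed, all its neighbours are claimed no later. Hence every component of $G-X_1$ with a claimed node lies in a single $B_u$.

Let $T=\{u\in R:y_u\ge\theta\}$. Each node of $T\setminus X_1$ lies in a component with at most $2K$ terminals, and at most $\opt$ components contain a target cycle. Therefore
\begin{equation}\label{eq:X1}
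|\ext(X_1)|\le|R|-|T|+2|X_1|+2K\,\opt .
\end{equation}

Fix $v$, and let $R_v=\{u:a_u(v)>0,\ y_u>4x_v\}$. If $u\in R_v$ maximizes $y_u$, then $d(u,u')\le y_u/4+y_{u'}/4+x_v\le3y_u/4$ for all $u'\in R_v$. So $|R_v|\le4K$ by~\eqref{eq:spread}. Unless $\theta\le4x_v$, only members of $R_v$ can claim $v$. Sort them by decreasing $a_u(v)$. The $j$-th member puts $v$ into $X_1$ only if $\theta$ lies in a fixed interval of length $4x_v$ and it precedes the first $j-1$ members in the random order. Thus
\[
\Pr[v\in X_1]\le4x_v\Bigl(1+\sum_{j\le4K}\frac1j\Bigr)\le\frac\lambda2\,x_v .
\]
The expectation of $|T|-2|X_1|$ is therefore at least $y(R)-\lambda x(V)$. We attain this bound deterministically by trying the polynomially many relevant values of $\theta$ and fixing the order by conditional expectations. Together with~\eqref{eq:X1}, this proves Theorem~\ref{thm:sep}.\qed

\subsection{Obtaining short certificates of solidity}

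The next lemma is the core of Theorem~\ref{thm:clean}. It does not involve the labels.

\begin{lemma}\label{lem:cert}
Given lengths $x$ and $\delta>0$, one can find in polynomial time a set $L$ of $O(k^5x(V)/\delta)$ nodes, containing all nodes longer than $\delta$, together with the following. For every node $v$ that is $3k$-solid in $G-L$, a connected subgraph $F_v$ of $G$ with $x(F_v)\le\delta$ in which $v$ is $k$-solid.
\end{lemma}

We call $F_v$ a \emph{certificate} for $v$. The proof uses the bound on the number of important separators. Below, a $u$-$w$ separator is a node set that avoids $u,w$ and meets all $u$-$w$ paths.

\begin{proposition}[\cite{Marx,CLL}]\label{prop:imp}
For distinct nodes $u,w$ of a graph $F$, there is a family of at most $4^3$ $u$-$w$ separators, each of size at most $3$, with the following property. For every $u$-$w$ separator $Y$ of size at most $3$, the family has a member $Y'$ such that the component of $u$ in $F-Y'$ contains the component of $u$ in $F-Y$.
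\end{proposition}

\begin{proof}[Proof of Lemma~\ref{lem:cert}]
Put $M=3456k^2$ and $\varepsilon=\delta/(12kM)$. Let $L_0$ be the set of nodes longer than $\varepsilon$, and work in $G_0=G-L_0$. Let $U$ be the set of $3k$-solid nodes of $G_0$ that have no certificate yet. Compute a maximum family $P_1,\dots,P_h$ of disjoint paths from $U$ to $R$, and a set of $h$ nodes meeting all such paths.

If $h\le2(M+1)x(V)/\varepsilon$, let $L$ be the union of this set and $L_0$. Then $|L|=O(k^5x(V)/\delta)$. No node of $U$ reaches a terminal in $G-L$, so we are done. We show that otherwise a node of $U$ has a certificate that we can find. We then remove this node from $U$ and repeat.

Call the end $v_i\in U$ of $P_i$ a \emph{centre}. Discard the at most $x(V)/\varepsilon$ centres with $x(P_i)>\varepsilon$. For each remaining centre $v$, choose $k$ fans from $v$ whose $3k$ ends are distinct terminals. Different fans may intersect. They can be chosen greedily: if there were no fan to the unused terminals other than $v$, at most two nodes would confine $v$ to a component with at most $3(k-1)+1$ terminals.

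A leg $Q$ at $v$ is \emph{long} if $x(Q-v)>\varepsilon$. Replace each long leg by its shortest initial segment with this property, and continue to call it long. All legs now have length at most $3\varepsilon$.

We collect long legs into \emph{groups}. While some node $u$ is a non-initial node of $M$ ungrouped long legs with distinct centres, make these legs a group. The \emph{graph of the group} is the union of its legs and the paths $P_i$ of their centres. It is connected and has length at most $4M\varepsilon$. There are at most $3kh/M$ groups.

When this process stops, pick one ungrouped long leg at each centre that has one. Each node is a non-initial node of fewer than $M$ of the picked legs. So at most $Mx(V)/\varepsilon$ centres have an ungrouped long leg.

Consider a group with graph $J$ and common node $u$. A leg $Q$ of the group is \emph{blocked} if there is a set $Y$ of at most two nodes, disjoint from $Q$, such that the component of $J-Y$ containing $Q$ has fewer than $k$ terminals. The following count is a variant of the anti-isolation argument used in parameterized algorithms, cf.~\cite{PW}.

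\begin{claim}\label{cl:blocked}
A group has at most $576k$ blocked legs.
\end{claim}
\begin{proof}
For a blocked leg with centre $v_i$, let $Y_i$ and $D_i$ be the set and the component from the definition. Then $u,v_i\in D_i$. If $D_i$ contains a centre $v_j$ of the group, then $P_j$ meets $Y_i$ or ends at a terminal in $D_i$. The paths $P_j$ are disjoint, so $D_i$ contains at most $k$ centres of the group other than $v_i$.

The digraph on the blocked legs with an arc $ij$ whenever $j\ne i$ and $v_j\in D_i$ thus has out-degrees at most $k$, and is $(2k+1)$-colourable. Let $I$ be a colour class. Add to $J$ a new node $w$ and, for each $j\in I$, a new node $v'_j$ adjacent to $v_j$ and $w$. For $i\in I$, the set $Y_i\cup\{v'_i\}$ is a $u$-$w$ separator that leaves $v_i$ connected to $u$. The corresponding separator from Proposition~\ref{prop:imp} also leaves $v_i$ connected to $u$, so it contains $v'_i$. Hence $|I|\le3\cdot4^3=192$, and there are at most $192(2k+1)\le576k$ blocked legs.
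\end{proof}

Altogether at most $576k\cdot3kh/M=h/2$ legs are blocked. Since $h/2>(M+1)x(V)/\varepsilon$, some centre $v$ is not discarded and has all its long legs grouped and unblocked. Let $F_v$ be the union of its legs and of the graphs of the groups containing them. This graph is connected, and $x(F_v)\le3k\cdot4M\varepsilon=\delta$.

Let $Y\not\ni v$ have at most two nodes. Each of the $k$ fans at $v$ has a leg avoiding $Y$. If one of these legs is long, then it is unblocked, and $v$ reaches $k$ terminals in $F_v-Y$ through its group. Otherwise these legs end at $k$ distinct terminals. So $v$ is $k$-solid in $F_v$. We find $v$ by testing all centres.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:clean}}\label{sec:clean}

We first show how to round given lengths, or else find a short obstruction.

\begin{lemma}\label{lem:round}
Given lengths $x$, one can find in polynomial time either an obstruction of length at most $1$, or a set $L$ of $O(\beta k^5x(V))$ nodes such that no target cycle of $G-L$ contains two $3k$-solid nodes of $G-L$.
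\end{lemma}
\begin{proof}
Put $\delta=1/(9|\Phi|)$. We build $L=L_1\cup L_2\cup L_3\cup L_4$ in four steps.

\emph{Step 1: certificates.} Let $L_1$ be the set from Lemma~\ref{lem:cert}, and let $S$ be the set of $3k$-solid nodes of $G-L_1$. Each $v\in S$ has a certificate $F_v$.

\emph{Step 2: short links.} Let $L_2$ consist of the neighbours in $S$ of all components of $G-L_1-S$ that are longer than $\delta$. By Lemma~\ref{lem:two}, $|L_2|\le2x(V)/\delta$. A \emph{link} is a path in $G_2=G-L_1-L_2$ with distinct ends in $S$ and no inner node in $S$. Every link has length at most $3\delta$.

\emph{Step 3: shifts.} If there is no parity obstacle, put $L_3=\emptyset$ and $\sigma_\varphi\equiv0$ for all types $\varphi$. Otherwise, use decomposability to find $L_3$ with $|L_3|\le\beta x(V)/\delta$ such that nodes in one component of $G_2-L_3$ have distance at most $\delta$ in $G_2$. In each component that meets $S$, pick a root $r\in S$. For each $v\in S$ in that component, pick an $r$-$v$ path $P_v$ of length at most $\delta$. Put $\sigma_\varphi(v)=\varphi(P_v)$ if $2\varphi(P_v)=0$, and $\sigma_\varphi(v)=0$ otherwise. In all cases $2\sigma_\varphi=0$.

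A link $Q$ of $G_2-L_3$ with ends $u,v$ is \emph{$\varphi$-bad} if $\varphi(Q)\ne\sigma_\varphi(u)+\sigma_\varphi(v)$. Let $B_\varphi$ be the set of ends of $\varphi$-bad links. By Proposition~\ref{prop:find}, we can compute $B_\varphi$ and a bad link at each of its nodes. (If $\Gamma_\varphi=\mathbb Z$, then $\sigma_\varphi\equiv0$, and we just ask for a link using an edge of $E_i$.)

For a $\varphi$-bad link $Q$, let $F_Q=Q\cup F_u\cup F_v$; if there is a parity obstacle, also add $P_u\cup P_v\cup F_r$. Then $F_Q$ is connected and $x(F_Q)\le8\delta$. We claim that its $k$-solid nodes are not $\varphi$-balanced. Suppose they are, with map $\sigma$. Without a parity obstacle, $\sigma\equiv0$ by Lemma~\ref{lem:inv}, so $\varphi(Q)=0$. With one, $\varphi(P_u)=\sigma(r)+\sigma(u)$ has order at most two and so equals $\sigma_\varphi(u)$. The same holds for $v$, whence $\varphi(Q)=\sigma(u)+\sigma(v)=\sigma_\varphi(u)+\sigma_\varphi(v)$. Either way $Q$ is not bad, a contradiction.

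\emph{Step 4: choosing types.} Let $d_\varphi(v)$ be the distance from $v$ to $B_\varphi$ in $G$. Suppose some node $v$ has $d_\varphi(v)\le\delta$ for all $\varphi$. For each $\varphi$, take a shortest path from $v$ to an end of a $\varphi$-bad link $Q$, together with $F_Q$. The union of these graphs is an obstruction of length at most $9\delta|\Phi|=1$, and we return it.

Otherwise, choose for each $\varphi$ a radius $\rho\in[0,\delta]$ such that $\{v:d_\varphi(v)-x_v\le\rho<d_\varphi(v)\}$ has at most $x(V)/\delta$ nodes. Such a radius exists by averaging. Let $L_4$ be the union of these sets. A component of $G-L$ that meets $B_\varphi$ has $d_\varphi\le\delta$ at all its nodes. So every component of $G-L$ misses some $B_\varphi$.

Let $C$ be a cycle of $G-L$ with at least two nodes in $S$, and let its component miss $B_\varphi$. Then $C$ is a concatenation of links that are not $\varphi$-bad, so
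\[
\varphi(C)=\sum_{v\in V(C)\cap S}2\sigma_\varphi(v)=0 .
\]
Hence $C$ is not a target cycle. All $3k$-solid nodes of $G-L$ lie in $S$, and $|L|=O(\beta k^5x(V))$.
\end{proof}

We find suitable lengths by iterative reweighting, as in~\cite{BrG}. For $j=1,2,\dots,n$ in turn, do the following. Start with weights $w\equiv1$, and call Lemma~\ref{lem:round} with $x_v=2jw_v/w(V)$. If it returns an obstruction, double the weights of its nodes and call it again. Pass to the next $j$ once more than $6j\ln n$ obstructions have been returned. Stop as soon as a set $L$ is returned.

Each returned obstruction has weight at most $w(V)/(2j)$. Suppose that at most $j$ nodes meet all obstructions. After $i$ doublings, one of these nodes has weight at least $2^{i/j}$, while $w(V)\le ne^{i/(2j)}$. This forces $i\le6j\ln n$. So we stop with $j\le z$, and $|L|=O(\beta k^5z)$.

Finally, let $S$ now be the set of $3k$-solid nodes of $G-L$. A target cycle $C$ of $G-L$ has at most one node in $S$, so $C-S$ lies in a single component $D(C)$ of $G-L-S$. Start with $X_2=L$. While $G-X_2$ has a target cycle $C$ outside the marked components, mark $D(C)$ and add its neighbours in $S$ to $X_2$. By Lemma~\ref{lem:two} this adds at most two nodes, and they include $V(C)\cap S$.

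Each marked component becomes a component of $G-X_2$, so the chosen cycles are disjoint. Hence $|X_2|\le|L|+2\,\opt$, which proves (ii). In the end all target cycles of $G-X_2$ lie in marked components, and these avoid $S$. This proves (i).\qed

\subsection{Proof of Theorem~\ref{thm:structure}}\label{sec:structure}

We first show that balance spreads along fans. Related statements for $3$-connected labelled graphs appear in the work of Thomas and Yoo~\cite{TY}.

\begin{lemma}\label{lem:fan}
If $U$ is $\varphi$-balanced in $F$, it remains so after adding all nodes that have a fan to $U$.
\end{lemma}
\begin{proof}
It suffices to add one such node, since the others keep a fan to the enlarged set. For a path $P$ ending at $t\in U$, put $\varphi^*(P)=\varphi(P)+\sigma(t)$. Any two legs of a fan $\mathcal F$ to $U$ form a path between two nodes of $U$, so their $\varphi^*$-values sum to zero. Hence all three legs have the same value $g(\mathcal F)$, and $2g(\mathcal F)=0$. We show that $\varphi^*(P)=g(\mathcal F)$ for every path $P$ from the centre $v$ of $\mathcal F$ to $U$. Setting $\sigma(v)=g(\mathcal F)$ then proves the lemma.

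Choose a counterexample $(v,\mathcal F,P)$ in which $P$ has the fewest edges. Subject to this, let the initial segment $vPu$ that $P$ shares with a leg $Q_1$ have as many edges as possible; here $u=v$ is allowed. Truncating $P$ at its first node in $U$ does not change $\varphi^*(P)$, so $P$ has no inner node in $U$. Also $P\ne Q_1$. Let $w$ be the first node of $P$ after $u$ that lies on $\mathcal F$, or the end of $P$ if there is none. If $u=v$ and $w$ lies on a leg, name that leg $Q_1$. Let $Q_2,Q_3$ be the other legs.

If $w\notin Q_2\cup Q_3$, replace $Q_1$ by $vPw$, followed by the rest of $Q_1$ if $w\in Q_1$. The new fan has the same value and shares a longer initial segment with $P$, a contradiction.

So $u\ne v$ and, say, $w\in Q_2$. Then $u$ has a fan $\mathcal F'$ with these legs: along $Q_1$ to $U$; along $P$ to $w$ and then along $Q_2$; and back to $v$ and then along $Q_3$. The first leg gives $g(\mathcal F')=g(\mathcal F)-\varphi(vPu)$. By minimality, the part of $P$ from $u$ on has $\varphi^*$-value $g(\mathcal F')$. Thus $\varphi^*(P)=g(\mathcal F)$, again a contradiction.
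\end{proof}

We use the terminology of~\cite{GHKKO} for walls. The elementary $(c,r)$-wall has nodes $(i,j)\in[2c]\times[r]$, all edges $(i,j)(i+1,j)$, and the edges $(i,j)(i,j+1)$ with $i+j$ odd; its two nodes of degree one are deleted. It has $r$ disjoint \emph{rows} and $c$ disjoint \emph{columns}, the $i$-th column being induced by the nodes with first coordinate $2i-1$ or $2i$. A \emph{wall} $W$ is a subdivision of it, and has \emph{order} $\min\{c,r\}$. Its \emph{nails} are the original nodes, and $V_3(W)$ is the set of nodes of degree three.

A \emph{$U$-path} has distinct ends in $U$ and no inner node in $U$. A \emph{corridor} is a $V_3(W)$-path in $W$. A \emph{$c'$-column slice} is a wall formed by $c'$ consecutive columns and the row segments between them, with the nails inherited from $W$. A \emph{$W$-handle} is a $V(W)$-path whose ends are nails of degree two in the first or last column.

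A \emph{tangle} of order $\theta$ in $F$ contains exactly one of $(V_1,V_2)$ and $(V_2,V_1)$ for each separation of order less than $\theta$, in such a way that no three of the graphs $F[V_1]$ cover $F$. We need the following known results.
\begin{enumerate}
\item[(W1)] \cite{RST} For each $g\ge3$ and each tangle of sufficiently large order, there is a $(g,g)$-wall such that every separation $(V_1,V_2)$ of order less than $g$ with a row of the wall inside $V_2$ belongs to the tangle.
\item[(W2)] \cite{Tho,Ulm} For each finite abelian $\Gamma$ and each $g$, every $\Gamma$-labelled wall of sufficiently large order contains a wall of order $g$ whose corridors all have value zero.
\item[(W3)] \cite{Wol} In a graph labelled by any abelian group, for any node set $U$ and integer $j\geq1$, there are $j$ disjoint nonzero $U$-paths, or at most $50j^4$ nodes meet all nonzero $U$-paths.
\item[(W4)] \cite[Section 6]{GHKKO} There are functions $f_1,f_2$ with the following property, for all $h\ge1$ and $c\ge3$. In a graph labelled by an abelian group, let $W$ be a wall of order at least $f_1(h,c)$ whose corridors have value zero. Let $\mathcal P_1,\dots,\mathcal P_{j-1}$ be sets of $4h$ $W$-handles each, all disjoint. If there are $f_2(h)$ disjoint nonzero $V_3(W)$-paths, then there are a $c$-column slice $W'$ and sets $\mathcal Q_1,\dots,\mathcal Q_j$ of $h$ $W'$-handles each, all disjoint. The paths in $\mathcal Q_j$ are nonzero, and for $i<j$ those in $\mathcal Q_i$ arise from paths of $\mathcal P_i$ by extending them along rows of $W$.
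\item[(W5)] \cite[Section 8]{GHKKO} If $W$ has sufficiently many columns in terms of $j$, then for any set of at most $j$ disjoint $W$-handles, the union of $W$ and these handles has a cycle containing all of them.
\end{enumerate}

Call a wall \emph{uniform} if every path in it between two distinct nails has $\gamma$-value zero and, for each $i$, either the wall has no edge of $E_i$ or every such path has at least $d_i$ of them.

\begin{lemma}\label{lem:uniform}
For each $g$, every wall of sufficiently large order contains a uniform wall of order at least $g$.
\end{lemma}
\begin{proof}
When we pass to a wall contained in the current one, each new corridor is a union of old corridors. So we may establish the required properties for corridors one at a time.

Fix $i$ and a desired order $g'$. If some wall of order $g'$ in the current wall avoids $E_i$, pass to it. Otherwise, use widely spaced rows and columns to form a wall $W'$ of order $g'$. Along each corridor of $W'$ choose $d_i$ small walls of order $g'$, all disjoint, each meeting $W'$ exactly in a nontrivial subpath of the interior of that corridor. Each small wall is $2$-connected and has an edge of $E_i$. So the subpath can be rerouted through that edge inside the small wall. Now every corridor has at least $d_i$ edges of $E_i$.

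After treating all $i$, apply (W2). Finally, trim the boundary to obtain a wall all of whose nails had degree three before. Every path between two of its nails is a union of earlier corridors.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
We first choose the constants. Let $e=|\Phi|$, $d=\max_id_i$, and $h_j=4^{e-j}d|\Gamma|^2$ for $1\le j\le e$. Let $z=\max_j50f_2(h_j)^4$. Choose $g_e$ so large that (W5) applies to $eh_e$ handles in walls with at least $g_e$ columns, and that walls of order at least $g_e$ have more than $2(z+2)^2$ nodes of degree three. Put $g_{j-1}=\max\{g_j,f_1(h_j,g_j)\}$ for $j=e,\dots,1$. Choose $g>z+2$ such that every wall of order $g$ contains a uniform wall of order at least $g_0$. Finally, choose $s\ge z+2$ such that (W1) applies with $g$ to tangles of order $s+1$. None of these numbers depends on $k$.

Let $F$ be as in the theorem. Consider the separations $(V_1,V_2)$ of order at most $s$ with fewer than $k$ terminals in $V_1\setminus V_2$. They form a tangle, because $F$ is unbreakable and three such sets $V_1$ contain fewer than $3(k+s)$ terminals. Let $W$ be the wall given by (W1), and let $W_0\subseteq W$ be uniform of order at least $g_0$.

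Let $\varphi_1,\dots,\varphi_{e'}$ be the types that vanish on all paths of $W_0$ between nails. These are all types that come from subgroups, and the indicators of those $E_i$ that avoid $W_0$. For $j=1,\dots,e'$, suppose that $F$ has $f_2(h_j)$ disjoint $\varphi_j$-nonzero $V_3(W_{j-1})$-paths. Then we apply (W4) to get a $g_j$-column slice $W_j$ of $W_{j-1}$. It has $h_j$ handles of nonzero $\varphi_i$-value for each $i\le j$, all disjoint. Here we use that extending a handle along rows does not change any of its values $\varphi_1,\dots,\varphi_{e'}$.

\emph{Case 1: all $e'$ steps succeed.} We construct a target cycle. For each $j\le e'$, some $d|\Gamma|$ of the handles for $\varphi_j$ have a common $\gamma$-value $b_j$.

If $\varphi_j$ comes from the subgroup $\Lambda$, then $b_j\notin\Lambda$. So the subgroup generated by these $b_j$ lies in no maximal subgroup disjoint from $A$, and it therefore contains some $a\in A$. Write $a=\sum_jn_jb_j$ with $0\le n_j<|\Gamma|$, where the sum is over the subgroup types and may be empty. Select $n_j$ of the handles of value $b_j$ for each such $j$.

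If $\varphi_j$ is the indicator of $E_i$, select all $d|\Gamma|$ handles. Together they have $\gamma$-value zero and at least $d_i$ edges of $E_i$.

By (W5), some cycle consists of the selected handles and of at least one path of $W_0$ between distinct nails; if nothing was selected, take any cycle of $W_0$. As $W_0$ is uniform, this cycle has $\gamma$-value $a$. It also has at least $d_i$ edges of every $E_i$ that meets $W_0$. So it is a target cycle, contrary to our assumption.

\emph{Case 2: step $j$ fails.} By (W3), a set $Z$ of at most $z\le s$ nodes meets all $\varphi_j$-nonzero $V_3(W_{j-1})$-paths. Then $U=V_3(W_{j-1})\setminus Z$ is $\varphi_j$-balanced in $F-Z$, with $\sigma\equiv0$. By Lemma~\ref{lem:fan}, $F-Z$ is tame provided that each of its $k$-solid nodes $v\notin U$ has a fan to $U$ in $F-Z$.

Suppose $v$ has none. Then there is a set $Y\not\ni v$ of at most two nodes such that the component $D$ of $F-Z-Y$ containing $v$ avoids $U$. The set $Z\cup Y$ meets at most $z+2<g$ rows and at most $z+2$ columns of $W$. The other rows and columns lie in one component $D_0$ of $F-Z-Y$, and they contain all but at most $2(z+2)^2$ nails of $W$. The nodes of $V_3(W_{j-1})$ are nails of $W$, and there are more than $2(z+2)^2$ of them. So $D_0$ meets $U$, and $D_0\ne D$.

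The separation $(V(D)\cup Z\cup Y,\ V(F)\setminus V(D))$ thus has a row of $W$ in its second side. By (W1) it belongs to the tangle, so $D$ has fewer than $k$ terminals. This contradicts the solidity of $v$.
\end{proof}

\section{Hardness in the presence of a parity obstacle}

We prove Theorem~\ref{thm:main}(b). The idea is the one by which Escher walls are transferred from odd cycles to other constraints; see~\cite{GHKOY}.

Let $a\in A$ satisfy $\langle2a\rangle\cap A=\emptyset$, and let $G_0$ be an instance of OCT. Replace each edge $uv$ by internally disjoint $u$-$v$ paths, one of $\gamma$-value $b$ for each $b\in a+\langle2a\rangle$. Give every path at least $\max\{2,d_1,\dots,d_q\}$ edges, and put all edges into every $E_i$. Call the resulting graph $G$. In the setting of Theorem~\ref{thm:mod}, the values are realized with $\gamma\equiv1$ by choosing the numbers of edges.

A cycle of $G$ that consists of $j$ of these paths has its value in $ja+\langle2a\rangle$. For even $j$ this is not in $A$. So every target cycle follows an odd cycle of $G_0$. Conversely, along an odd cycle of $G_0$ the paths can be chosen to have total value $a$.

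Hence a subset of $V(G_0)$ is a transversal of $G$ exactly when it hits all odd cycles of $G_0$. In any transversal, an inner node of a path can be replaced by an end of that path. The two instances therefore have the same optimum, and every transversal of $G$ yields a solution for $G_0$ that is no larger. This completes the proofs of Theorems~\ref{thm:mod} and~\ref{thm:main}.\qed

\end{document}
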